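\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ap}{ap}

\title{The longest progression in a set of subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G(N,t)$ be the largest integer such that the subset sums of any $t$ distinct integers in $[1,N]$ contain an arithmetic progression of that length. Erd\H{o}s and S\'ark\"ozy raised the problem of estimating this function. We determine its order of magnitude in most of the sparse range $t=N^{o(1)}$. For example,
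\[
G(N,t)\asymp \frac{t(\log t)^{3/2}}{\log N}
\qquad\text{when } (\log\log N)^5\le \log t\le \sqrt{\log N}.
\]
We also find the sharp dependence on the dimension of the progression length in the theorem of Szemer\'edi and Vu.

For very sparse sets we solve an extremal problem exactly: a Hilbert cube of dimension $n$ without $k$-term progressions has at least $(k-1)^{n/(k-2)}$ elements, and this is attained when $k-2$ divides $n$. Hence the exponential growth rate of the Erd\H{o}s--S\'ark\"ozy function $g_k(n)$ has logarithm of order $(\log k)/k$, as conjectured by Korsky.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ consist of $t$ integers between $1$ and $N$, and let $H(A)$ be the set of its subset sums. How long an arithmetic progression must $H(A)$ contain? If $t$ is of order $\log N$, only a bounded length is forced. If $t$ is a large multiple of $\sqrt N$, the answer is of order $t^2$. Our concern is the range between these extremes.

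The question goes back to Erd\H{o}s and S\'ark\"ozy, who obtained a progression of length $ct/(\log N)^2$ \cite{ES}. Schoen improved this to $ct/\log N$ \cite{Sch}. For sets of polynomial size, Szemer\'edi and Vu proved that, for each fixed $d$, the condition $t\ge C_dN^{1/(d+1)}$ forces a progression of length $c_dt^{1+1/d}$, and that this exponent is optimal \cite{SV}. At the sparse end, Dietmann and Elsholtz showed that if $n$ nonzero integers have subset sums free of $k$-term progressions, then these sums take at least $2(k/(k-1))^{n-1}-1$ values \cite{DE}. Korsky recently raised the base to $(k-1)/(k-2)$. His constructions have base $\exp((2+o(1))(\log k)/k)$, and he identified the missing factor $\log k$ as the main problem for large $k$ \cite{Kor}.

Here we find the optimal base for every $k$, which supplies that factor. We then determine the guaranteed length, up to absolute constants, over most of the range between this result and that of Szemer\'edi and Vu. In much of this range the extremal examples come from dense lattice packings of Euclidean balls.

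\subsection{Main Results}

For a finite set $S$ in a torsion-free abelian group, let $\ap(S)$ be the largest number of terms in an arithmetic progression in $S$ with nonzero difference. Subset sums include the empty sum. Define
\[
G(N,t):=\min\{\ap(H(A)) : A\subset\{1,\dots,N\},\ |A|=t\}.
\]
Logarithms are natural, $N$ is sufficiently large, and $c,C$ are positive absolute constants that may change from line to line. Implied constants are absolute unless a subscript is shown.

\begin{theorem}\label{thm:main}
Let $\log N\le t\le N$ and $\tau=t/\log N$. Then
\begin{equation}\label{eq:universal}
G(N,t)\ge c\,\tau\log(2\tau).
\end{equation}
\begin{enumerate}[leftmargin=24pt,label=\textnormal{(\roman*)}]
\item If $t\le(\log N)^B$ for a fixed $B$, then $G(N,t)\asymp_B\tau\log(2\tau)$.
\item If $(\log\log N)^5\le\log t\le(\log N)^{1/2}$, then
\[
G(N,t)\asymp\frac{t(\log t)^{3/2}}{\log N}.
\]
For $10\log\log N\le\log t\le(\log\log N)^5$, the upper bound still holds, and the lower bound holds after division by $\sqrt{\log\log N}$.
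\item If $(\log N)^{1/2}\le\log t\le(\log N)^{2/3}$, then
\[
G(N,t)\asymp t\sqrt{\frac{\log t}{\log N}}\,
\exp\left(\frac{(\log t)^2}{\log N}\right).
\]
\item If $d$ is an integer, $1\le d\le(\log N)^{1/3}$, and $N^{1/(d+1)}(\log N)^5\le t\le cN^{1/d}$, then
\[
G(N,t)\asymp\frac{t^{1+1/d}}{\sqrt d}.
\]
\end{enumerate}
\end{theorem}

The order of magnitude is left undetermined in the lower range mentioned in (ii) and in the short gaps between the intervals in (iv). The bound \eqref{eq:universal} comes from the next theorem, in which the generators may repeat.

\begin{theorem}\label{thm:cube}
Let $k\ge3$, let $a_1,\dots,a_n$ be nonzero integers, and suppose that the Hilbert cube $H=\{0,a_1\}+\dots+\{0,a_n\}$ satisfies $\ap(H)<k$. Then
\[
|H|\ge(k-1)^{n/(k-2)}.
\]
Equality is attained whenever $k-2$ divides $n$.
\end{theorem}

Let $g_k(n)$ be the least $N$ for which some $n$-element set $A\subset\{1,\dots,N\}$ has $\ap(H(A))<k$. Estimating $g_k(n)$ is Erd\H{o}s Problem 817; see \cite{Kor}.

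\begin{corollary}\label{cor:rate}
For each $k\ge3$ the limit $\lambda_k=\lim_{n\to\infty}g_k(n)^{1/n}$ exists, and $\lambda_k\ge(k-1)^{1/(k-2)}$. As $k\to\infty$,
\[
(1+o(1))\frac{\log k}{k}\le\log\lambda_k\le(2+o(1))\frac{\log k}{k}.
\]
\end{corollary}

The last inequality is Korsky's. His lower bound was $(1+o(1))/k$.

\subsection{Outline}

Vectors are written in bold, and $|\cdot|$ denotes their Euclidean length. For a finite set $X\subset\R^r$ with at least two elements, put
\begin{align*}
Z(X)&:=\Big\{\sum_{\bs x\in X}c_{\bs x}\bs x:|c_{\bs x}|\le1\Big\},\\
\kappa(X)&:=\max\{\kappa:\kappa(\bs x-\bs x')\in Z(X)
\text{ for some distinct }\bs x,\bs x'\in X\}.
\end{align*}

Section \ref{sec:cube} proves Theorem \ref{thm:cube} by adding the generators in random order. Section \ref{sec:chords} bounds $\kappa(X)$ from below, and Section \ref{sec:lower} turns a long chord of the zonotope $Z(X)$ into a progression of subset sums. The matching constructions are in Section \ref{sec:upper}. Section \ref{sec:rate} completes the proofs, and Section \ref{sec:open} describes what is left open.

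\subsection*{Related work}

The proof has parallels with the work of Giannitsi and Madrid on threshold correlations \cite{GM}. They obtain a lower bound by averaging translates of a box and passing to a difference set, an upper bound from multipliers modulo $q$ due to Polak and Schrijver, and an exponential rate by separating scales. We follow them in separating scales and use analogues of the other two devices, though none of their theorems. Our multipliers are random, and the box is replaced by a zonotope. The main new step is to construct a Gaussian measure for which the averaging loses only a constant.

Zonotopes were used to study subset sums by Conlon, Fox, and Pham \cite{CFP}. The one-step expansion in Section \ref{sec:cube} appears in \cite{DE,Kor}, and the subadditivity proved there is close to an inequality of Frankl and Kupavskii \cite{FK}. The analytic tools are credited where they occur.

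\section{The Hilbert cube theorem}\label{sec:cube}

We first show that a superadditive set function cannot grow quickly along a random chain.

\begin{lemma}\label{lem:chain}
Let $|U|=n-1$, and let $f:2^U\to\{0,\dots,K-1\}$ satisfy $f(S\cup S')\ge f(S)+f(S')$ for disjoint $S,S'$. Choose $i$ uniformly from $\{0,\dots,n-1\}$, and then a uniform $i$-element set $S\subset U$. For every convex nonincreasing function $\phi$,
\[
\E\,\phi(f(S))\ge\frac1K\sum_{j=0}^{K-1}\phi(j).
\]
\end{lemma}

\begin{proof}
Note that $f$ is nondecreasing. Order $U$ uniformly at random, and let $S_i$ be the set of the first $i$ elements. Let $T_j$ count the indices $0\le i<n$ with $f(S_i)<j$. Then $p_j:=\PP(f(S)<j)=\E T_j/n$, and $p_K=1$. We claim that
\begin{equation}\label{eq:subadd}
p_{h+j}\le p_h+p_j\qquad(h,j\ge1).
\end{equation}

For $V\subset U$, let $\psi(V)$ be the sum over $0\le i\le|V|$ of the probability that a uniform $i$-element subset of $V$ has $f<j$. Thus $\psi(U)=\E T_j$. Deleting a uniform element of $V$ removes the last term of this sum and preserves the expectation of each other term. So $\psi(U\setminus S_i)$ is a nonnegative supermartingale.

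If $T_h=n$, then $T_{h+j}=T_h$. Otherwise $T_h$ is the first index at which $f(S_i)\ge h$. For $i\ge T_h$, the inequality $f(S_i)<h+j$ then implies $f(S_i\setminus S_{T_h})<j$. Hence, given the ordering up to $T_h$, the expectation of $T_{h+j}-T_h$ is at most $\psi(U\setminus S_{T_h})$. Optional stopping at $\min(T_h,n-1)$ proves \eqref{eq:subadd}.

Put $\beta_m=\frac{2}{m(m+1)}\sum_{j=1}^mp_j$. Pairing $j$ with $m+1-j$ in \eqref{eq:subadd} gives $\beta_m\ge p_{m+1}/(m+1)$. As $\beta_{m+1}$ is a weighted mean of these two numbers, $\beta_{m+1}\le\beta_m$. It follows that $\beta_m\ge\beta_{K-1}\ge1/K$ for $1\le m<K$, or equivalently
\[
\sum_{j=1}^mp_j\ge\sum_{j=1}^m\frac jK.
\]
Finally,
\[
\E\,\phi(f(S))=\phi(K-1)+\sum_{j=1}^{K-1}\bigl(\phi(j-1)-\phi(j)\bigr)p_j.
\]
The coefficients are nonnegative and nonincreasing. By partial summation, replacing $p_j$ with $j/K$ does not increase the right side. The result is the mean of $\phi$ on $\{0,\dots,K-1\}$.
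\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
For a set $S$ of indices, write $H_S=\sum_{j\in S}\{0,a_j\}$. For $i\notin S$, let $f_i(S)$ be the largest $j$ such that $H_S$ contains a translate of $\{0,a_i,\dots,ja_i\}$. Adding progressions shows that $f_i$ is superadditive. Since $H_{S\cup\{i\}}$ contains a progression with $f_i(S)+2$ terms, $f_i(S)\le k-3$.

Split $H_S$ into maximal progressions of difference $a_i$. Each has at most $f_i(S)+1$ terms, and each gains a new point when $\{0,a_i\}$ is added. Therefore
\[
\log\frac{|H_{S\cup\{i\}}|}{|H_S|}\ge\phi(f_i(S)),
\qquad \phi(j):=\log\frac{j+2}{j+1}.
\]
Now add the generators in uniformly random order. The set of predecessors of $i$ has the distribution in Lemma \ref{lem:chain}, and $\phi$ is convex and decreasing. Taking $K=k-2$ and summing over $i$, we obtain
\[
\log|H|\ge\frac{n}{k-2}\sum_{j=0}^{k-3}\phi(j)=\frac{n\log(k-1)}{k-2}.
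\]

For equality, take $k-2$ copies of $(2k)^j$ for each $0\le j<n/(k-2)$. Then $H$ consists of the numbers with $n/(k-2)$ digits in base $2k$, all at most $k-2$. An equation $x+z=2y$ in $H$ holds digit by digit, so $\ap(H)=k-1$.
\end{proof}

\section{The chord estimate}\label{sec:chords}

\begin{proposition}\label{prop:chord}
Let $X$ be a set of $m$ points spanning $\R^r$, where $m$ exceeds an absolute constant. Then
\begin{equation}\label{eq:chord1}
\kappa(X)\ge c\,\frac mr\sqrt{\frac{\log m}{\log(2r)}}.
\end{equation}
There is an absolute $C_1$ such that, if $\log m\ge C_1(\log 2r)^4$, then
\begin{equation}\label{eq:chord2}
\kappa(X)\ge c\,\frac mr\sqrt{\log m}.
\end{equation}
If in addition $r\le4\log m$, then
\begin{equation}\label{eq:chord3}
\kappa(X)\ge c\,\frac{m^{1+1/r}}{\sqrt r}.
\end{equation}
\end{proposition}

In this section $\bs\xi$ is a standard Gaussian vector in $\R^r$, and $\gamma$ is its law. We begin with the averaging step. Its first assertion is the dual Sudakov inequality of Pajor and Tomczak-Jaegermann, with Talagrand's proof \cite[Section 3.3]{LT}.

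\begin{lemma}\label{lem:average}
Let $\|\cdot\|$ be a norm with $\E\|\bs\xi\|\le M$. Among any $n\ge5$ points in a Euclidean ball of radius $4$, two have distance at most $CM/\sqrt{\log n}$ in this norm. If $n^{1/r}>20$, two have distance at most $CM/(\sqrt r\,n^{1/r})$.
\end{lemma}

\begin{proof}
Center the ball at the origin, and let $E=\{\bs z:\|\bs z\|\le4M,\ |\bs z|\le2\sqrt r\}$. Markov's inequality gives $\gamma(E)\ge1/2$, so $E$ has volume at least $1$. Consider the translates $E+h\bs y$ as $\bs y$ runs over the given points. If two of them meet, then the corresponding points have distance at most $8M/h$.

As $E$ is symmetric, $\gamma(E+h\bs y)\ge e^{-8h^2}\gamma(E)$. For $4h=\sqrt{\log n}$, the Gaussian measures of the translates sum to at least $\sqrt n/2>1$. This proves the first assertion. For $4h=\sqrt r\,n^{1/r}/10$, the translates lie in a ball of radius $2\sqrt r+4h$. The unit ball has volume at most $(5/\sqrt r)^r$, so this ball has volume at most $(10+n^{1/r}/2)^r<n$. This proves the second.
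\end{proof}

The next lemma is a regularized form of Lewis's change of density \cite{Lew}. That change of density was applied to zonoids by Bourgain, Lindenstrauss, and Milman \cite{BLM}. Write $\ell(\bs x)=(1+|\bs x|^2)^{1/2}$.

\begin{lemma}\label{lem:position}
Let $\nu$ be a finitely supported measure of mass $r$ on $\R^r$, and let $\lambda\ge0$. If $\lambda=0$, assume that the support spans $\R^r$. There is an invertible matrix $T$ with
\[
\int\frac{(T\bs x)(T\bs x)^\top}{\ell(T\bs x)}\,d\nu+\lambda TT^\top=I,
\qquad
\int\ell(T\bs x)\,d\nu\le2r.
\]
\end{lemma}

\begin{proof}
The function $\int\ell(T\bs x)\,d\nu+\frac\lambda2\operatorname{tr}(TT^\top)-\log|\det T|$ tends to infinity when $T$ becomes unbounded or singular, so it has a minimum. Differentiating along $(I+\varepsilon E)T$, for every matrix $E$, gives the identity. Take its trace and use $\ell(\bs y)\le1+|\bs y|^2/\ell(\bs y)$ to get the inequality.
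\end{proof}

We shall also use the Gaussian moment inequality of Maurey and Pisier \cite[Theorem 2.2]{Pis}: for Lipschitz $F:\R^r\to\R$ and $p\ge2$,
\begin{equation}\label{eq:pisier}
\|F(\bs\xi)-\E F(\bs\xi)\|_{L^p}\le C\sqrt p\,\bigl\||\nabla F(\bs\xi)|\bigr\|_{L^p}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:chord}]
Let $\nu$ give mass $r/m$ to each point of $X$, and let $\|\cdot\|$ be the norm with unit ball $(r/m)Z(X)$. Thus $\|\int\phi(\bs x)\bs x\,d\nu\|\le\sup|\phi|$, and
\[
\kappa(X)=\frac mr\Big(\min_{\bs x\ne\bs x'}\|\bs x-\bs x'\|\Big)^{-1}.
\]
Apply Lemma \ref{lem:position} with $\lambda=0$. Since $\kappa$ is invariant under invertible linear maps, we may assume that $T=I$. The set $X_0=\{\bs x\in X:\ell(\bs x)\le4\}$ then has $m_0\ge m/2$ elements. Put $p=2+\log(2r)$.

\smallskip
\emph{Step 1: a moment criterion.} We claim that, for a random vector $\bs y$,
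\begin{equation}\label{eq:criterion}
\E\|\bs y\|\le4B,\qquad\text{where } B=\sup_{|\bs u|\le1}\|\ip{\bs y}{\bs u}\|_{L^p}.
\end{equation}
Indeed, $\bs y=\int\phi(\bs x)\bs x\,d\nu$ with $\phi(\bs x)=\ip{\bs y}{\bs x}/\ell(\bs x)$. In particular $\|\cdot\|\le|\cdot|$. The part of the integral on which $|\phi|\le eB$ has norm at most $eB$. Call the remaining part $\bs y'$. Since $\int\ip{\bs\theta}{\bs x}^2/\ell(\bs x)\,d\nu=|\bs\theta|^2$, Cauchy--Schwarz gives
\[
\E|\bs y'|^2\le\E\int_{|\phi|>eB}\phi^2\ell\,d\nu\le2rB^p(eB)^{2-p}=B^2.
\]
This proves \eqref{eq:criterion}. Hence $\E\|\bs\xi\|\le C\sqrt p$, and Lemma \ref{lem:average} applied to $X_0$ gives \eqref{eq:chord1}.

To remove the factor $\sqrt p$, we build another Gaussian vector from differences of points of $X_0$.

\smallskip
\emph{Step 2: differences with small projections.} We condition on a noisy observation, as in \cite{Eld,EM}. Let $\varepsilon=p^{-2}$, and let $\bs a$ be uniform on $X_0$. Let $\bs w=\bs a+\varepsilon\bs\zeta$, where $\bs\zeta$ is an independent standard Gaussian vector, and let $\bs a'$ be a conditionally independent copy of $\bs a$ given $\bs w$. Put $\bs b=\bs a-\bs a'$, and let $\mu$ be $r$ times the law of $\bs b$. Both $\bs a$ and $\bs a'$ are uniform on $X_0$, so
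\begin{equation}\label{eq:mu}
|\bs b|\le8,\qquad
\Big\|\int\phi(\bs b)\bs b\,d\mu\Big\|\le4\sup|\phi|,\qquad
\int\ip{\bs b}{\bs\theta}^2d\mu\le32|\bs\theta|^2.
\end{equation}
Also $\bs b=\varepsilon(\bs\zeta'-\bs\zeta)$, where $\bs\zeta'=(\bs w-\bs a')/\varepsilon$ is again standard Gaussian. With $\eta=4p^{-3/2}$, it follows that for every $\bs\theta$,
\begin{equation}\label{eq:flat}
\mu\{\bs b:|\ip{\bs b}{\bs\theta}|>\eta|\bs\theta|\}\le4re^{-2p}\le e^{-p}\le\eta.
\end{equation}

Let $\varphi_{\bs x}$ be the density of $\bs x+\varepsilon\bs\zeta$, and let $\bs z=\E\bs a$. By the arithmetic--geometric mean inequality, the density of $\bs w$ is at least $e^{-8/\varepsilon^2}\varphi_{\bs z}$. Moreover $\int\varphi_{\bs x}\varphi_{\bs x'}/\varphi_{\bs z}=\exp(\ip{\bs x-\bs z}{\bs x'-\bs z}/\varepsilon^2)$. Consequently
\begin{equation}\label{eq:pairs}
\PP(\bs a=\bs x,\ \bs a'=\bs x')\le m_0^{-2}e^{72p^4}
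\qquad(\bs x,\bs x'\in X_0).
\end{equation}

Apply Lemma \ref{lem:position} to $\mu$ with $\lambda=1/p$, and from now on let $T$ be the resulting matrix. Write $\bs v=\bs v(\bs b)=T\bs b/\ell(T\bs b)$, so that $|\bs v|\le1$. The identity in the lemma implies
\begin{equation}\label{eq:T}
\|T\|_{\mathrm{op}}\le\sqrt p,\qquad
\int\ip{\bs v}{\bs\theta}^2d\mu\le|\bs\theta|^2,\qquad
T^{-1}\bs\xi=\int\ip{\bs\xi}{\bs v}\bs b\,d\mu+\frac1pT^\top\bs\xi.
\end{equation}
The inequality in the lemma gives $\PP(|T\bs b|\le4)\ge1/2$. By \eqref{eq:pairs} and averaging over $\bs x'$, some Euclidean ball of radius $4$ contains
\begin{equation}\label{eq:many}
n\ge\tfrac14me^{-72p^4}
\end{equation}
points of $TX$.

\smallskip
\emph{Step 3: the bound $\E\|T^{-1}\bs\xi\|\le C$.} By \eqref{eq:criterion}, the term $T^\top\bs\xi/p$ in \eqref{eq:T} has expected norm at most $C$. By \eqref{eq:mu}, the vector $\int e^{|\bs v|^2/2}\sin\ip{\bs\xi}{\bs v}\,\bs b\,d\mu$ has norm at most $4\sqrt e$. Using \eqref{eq:criterion} once more, it suffices to show that $\|F(\bs\xi)\|_{L^p}\le C$ for every $|\bs u|\le1$, where
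\[
F(\bs\xi):=\int\Bigl(\ip{\bs\xi}{\bs v}-e^{|\bs v|^2/2}\sin\ip{\bs\xi}{\bs v}\Bigr)\ip{\bs b}{\bs u}\,d\mu.
\]

Set $h_{\bs v}=1-e^{|\bs v|^2/2}\cos\ip{\bs\xi}{\bs v}$. Then $\nabla F=\int h_{\bs v}\ip{\bs b}{\bs u}\bs v\,d\mu$, and
\[
\E\,h_{\bs v}h_{\bs v'}=\cosh\ip{\bs v}{\bs v'}-1\in[0,\ip{\bs v}{\bs v'}^2].
\]
Write $\bs v'=\bs v(\bs b')$. Expanding the square and using $2|xy|\le x^2+y^2$, we get
\[
\E|\nabla F|^2\le\int\ip{\bs b}{\bs u}^2\int|\ip{\bs v}{\bs v'}|^3\,d\mu(\bs b')\,d\mu(\bs b).
\]
For fixed $\bs v$, \eqref{eq:flat} shows that $|\ip{\bs v}{\bs v'}|\le|\ip{T^\top\bs v}{\bs b'}|\le\eta\sqrt p$ outside a set of $\mu$-measure at most $\eta$. By \eqref{eq:T}, the inner integral is at most $\eta\sqrt p+\eta\le8/p$. Hence $\E|\nabla F|^2\le C/p$.

In the same way, for any unit vector $\bs\theta$, the Hessian satisfies everywhere
\[
|\ip{\bs\theta}{\nabla^2F\,\bs\theta}|
\le\sqrt e\int|\ip{\bs b}{\bs u}|\ip{\bs v}{\bs\theta}^2d\mu\le9\sqrt e\,\eta.
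\]
So $|\nabla F|$ is $C\eta$-Lipschitz. Applying \eqref{eq:pisier} to this function gives
\[
\bigl\||\nabla F|\bigr\|_{L^p}\le Cp^{-1/2}+C\eta\sqrt p\le Cp^{-1/2}.
\]
As $F$ is odd, it has mean zero, and a second application of \eqref{eq:pisier} yields $\|F\|_{L^p}\le C$.

\smallskip
\emph{Step 4: averaging.} Apply Lemma \ref{lem:average} to the norm $\|T^{-1}\cdot\|$ and the points in \eqref{eq:many}. If $C_1$ is large, then $n\ge\sqrt m$, and \eqref{eq:chord2} follows. Since $p^4/r$ is bounded, we also have $n^{1/r}\ge cm^{1/r}$. This gives \eqref{eq:chord3} when $n^{1/r}>20$. Otherwise $m^{1/r}\le C$, and \eqref{eq:chord3} follows from \eqref{eq:chord2} and $r\le4\log m$.
\end{proof}

\section{The lower bounds}\label{sec:lower}

We now pass from zonotopes to subset sums. Up to half of the set is reserved for correcting rounding errors.

\begin{proposition}\label{prop:model}
Let $A\subset\{1,\dots,N\}$ have $t\ge(\log N)^{10}$ elements. There are an integer $r\ge1$ and a set $X$ of at least $t/2$ points spanning $\R^r$ such that
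\[
\Big(\frac{t}{(\log N)^5}\Big)^r<N
\qquad\text{and}\qquad
\ap(H(A))\ge\kappa(X).
\]
\end{proposition}

\begin{proof}
Call a set dissociated if its subset sums are distinct. A dissociated subset of $A$ has at most $\Delta:=\lceil2\log_2N\rceil$ elements. If $D$ is a maximal dissociated subset of a set $A'$, then $A'\subset H(D)-H(D)$. Put
\[
Q=\Big\lfloor\frac{t}{12\Delta^4}\Big\rfloor>\frac{t}{(\log N)^5},
\qquad R=3\Delta Q.
\]

Remove a maximal dissociated subset from $A$, and repeat until $2\Delta^2R$ such blocks have been removed. The remaining set $A'$ has at least $t-2\Delta^3R\ge t/2$ elements. Each of them is a difference of two subset sums of every block.

Let $\{d_1,\dots,d_s\}$ be a maximal dissociated subset of $A'$, and define $\pi:\R^s\to\R$ by $\pi(\bs z)=\sum z_id_i$. Assign $2\Delta R$ blocks to each $d_i$. Adding their subset sums, we find an integer $x_0$ with
\begin{equation}\label{eq:box}
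x_0+\pi(\bs z)\in H(A\setminus A')
\qquad\text{for all }\bs z\in\Z^s\text{ with }\|\bs z\|_\infty\le\Delta R.
\end{equation}

Let $V$ be the real span of the vectors $\bs z\in\Z^s$ with $\pi(\bs z)=0$ and $\|\bs z\|_\infty\le R$. Identify $\R^s/V$ with $\R^r$. The map $\pi$ descends to this quotient, so $r\ge1$. Each $a\in A'$ equals $\pi(\bs z_a)$ for some $\bs z_a\in\{0,\pm1\}^s$, and we take the standard basis vectors for the $d_i$. Let $X\subset\R^r$ be the set of images of the $\bs z_a$. It spans $\R^r$, and $\pi$ maps it bijectively onto $A'$.

To bound $r$, choose $\bs x_1,\dots,\bs x_r\in X$ with determinant of maximal absolute value. All points of $X$ have coordinates in $[-1,1]$ in this basis. Hence the $|X|Q^r$ points
\[
\bs x+3\sum_{i=1}^rj_i\bs x_i\qquad(\bs x\in X,\ j_i\in\{0,\dots,Q-1\})
\]
are distinct. The difference of any two has an integer lift of supremum norm at most $R$. By the definition of $V$, their images under $\pi$ are also distinct. These images are integers in $[1,RN]$, and $R\le t/2\le|X|$. Therefore $Q^r\le N$.

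Let $\Gamma$ and $E$ be the images of $\Z^s$ and $[-\Delta,\Delta]^s$ in $\R^r$. Take a point of $\Gamma\cap2E$, with lifts $\bs z\in\Z^s$ and $\bs w\in[-2\Delta,2\Delta]^s$. Expand $\bs z-\bs w$ in a basis of $V$ chosen from the vectors defining $V$, and round the coefficients to the nearest integers. This produces an integer lift of supremum norm at most $2\Delta+\Delta R/2\le\Delta R$. Together with \eqref{eq:box}, it shows that
\begin{equation}\label{eq:absorb}
x_0+\pi\bigl(\Gamma\cap(H(X)+2E)\bigr)\subset H(A).
\end{equation}

Let $P=\{\sum c_{\bs x}\bs x:0\le c_{\bs x}\le1\}$, so that $P-P=Z(X)$. Every point of $P$ has a representation with at most $r\le\Delta$ fractional coefficients, namely a vertex of the polytope of its representations. Thus $P\subset H(X)+E$. Choose distinct $\bs x,\bs x'\in X$ attaining $\kappa(X)$, and put $\bs v=\bs x-\bs x'$. Then $P$ contains a segment from some $\bs y$ to $\bs y+\kappa(X)\bs v$. Pick $\bs y_0\in H(X)\cap(\bs y+E)$. For each integer $0\le j\le\kappa(X)$,
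\[
\bs y_0+j\bs v\in\Gamma\cap(P+E)\subset\Gamma\cap(H(X)+2E).
\]
Since $\pi(\bs v)\ne0$, \eqref{eq:absorb} gives the progression.
\end{proof}

\section{The upper bounds}\label{sec:upper}

Our examples are built in $\Z^D$ and then moved to the integers.

\begin{lemma}\label{lem:embed}
Let $X\subset\Z^D$ have at least $2t+1$ elements. Suppose that $\sum_{\bs x\in X}|x_i|\le W$ and $\max_{\bs x\in X}|x_i|\le W'$ for every $i$, where $W'\le W$ are integers. If $N\ge(W'+1)(2W+1)^{D-1}$, then $G(N,t)\le\ap(H(X))$.
\end{lemma}

\begin{proof}
The map $\bs x\mapsto\sum_ix_i(2W+1)^{i-1}$ vanishes on no nonzero integer vector of supremum norm at most $2W$. So it is injective on $H(X)$, and each progression in the image comes from one in $H(X)$. It sends $X$ into $[-N,N]$. Select $t$ images with distinct nonzero absolute values, and replace them by these absolute values. Changing the sign of a generator only translates the set of subset sums.
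\end{proof}

The next construction uses multipliers modulo a prime to exclude all short vectors.

\begin{lemma}\label{lem:round}
Let $D\ge1$ and $n\ge D^2$. There is a set $X$ of $n$ nonzero vectors in $\Z^D$, each of length at most $C\sqrt D\,n^{1/D}$, such that
\[
\sup_{|\bs\theta|=1}\sum_{\bs x\in X}|\ip{\bs x}{\bs\theta}|\le Cn^{1+1/D}
\qquad\text{and}\qquad
\ap(H(X))\le\frac{Cn^{1+1/D}}{\sqrt D}.
\]
\end{lemma}

\begin{proof}
At most $e^D(\sum_{j\in\Z}e^{-j^2})^D\le5^D$ integer vectors have length at most $\sqrt D$. Take a prime $q\in(5^D,2\cdot5^D]$. For uniform $\bs b\in(\Z/q\Z)^D$, each nonzero one satisfies $\ip{\bs b}{\bs x}\equiv0\pmod q$ with probability $1/q$. So for some $\bs b$, the lattice
\[
\Lambda=\{\bs x\in\Z^D:\ip{\bs b}{\bs x}\equiv0\pmod q\}
\]
has no nonzero vector of length at most $\sqrt D$. Its index is at most $q$.

Let $\sigma=100n^{1/D}$, and give $\bs x\in\Lambda$ probability proportional to $\rho(\bs x)=e^{-|\bs x|^2/2\sigma^2}$. As in \cite{Ban}, Poisson summation gives
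\[
\rho(\Lambda)\ge\frac{(\sqrt{2\pi}\,\sigma)^D}{q}\ge25n,
\qquad \rho(\Lambda+\bs z)\le\rho(\Lambda)\quad(\bs z\in\R^D).
\]
By the first inequality, each point has probability at most $1/(25n)$. By the second, $\E e^{\ip{\bs x}{\bs\theta}}\le e^{\sigma^2|\bs\theta|^2/2}$. Hence $\E\ip{\bs x}{\bs\theta}^2\le\sigma^2|\bs\theta|^2$ and $\E|\bs x|^4\le C\sigma^4D^2$.

Draw independent samples $\bs x_1,\dots,\bs x_{2n}$. Call a sample bad if it is zero, repeats an earlier one, or is longer than $5\sigma\sqrt D$. Each is bad with probability at most $3/25$. Bounding the deviation from the mean in Hilbert--Schmidt norm gives
\[
\E\Big\|\sum_i\bs x_i\bs x_i^\top\Big\|_{\mathrm{op}}
\le2n\sigma^2+(2n\,\E|\bs x|^4)^{1/2}\le Cn\sigma^2.
\]
By Markov's inequality, some outcome has at most $n$ bad samples and operator norm at most $Cn\sigma^2$. Let $X$ consist of $n$ of its good samples. Cauchy--Schwarz gives the first displayed bound. If $H(X)$ contains a progression with $j$ steps of difference $\bs v\in\Lambda\setminus\{\bs0\}$, then taking $\bs\theta=\bs v/|\bs v|$ gives $j\sqrt D\le j|\bs v|\le Cn^{1+1/D}$.
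\end{proof}

\begin{proposition}\label{prop:upper}
Let $\tau=t/\log N$.
\begin{enumerate}[leftmargin=24pt,label=\textnormal{(\alph*)}]
\item If $d\ge1$ is an integer and $d^2\le t\le cN^{1/d}$, then $G(N,t)\le Ct^{1+1/d}/\sqrt d$.
\item If $(\log N)^2\le t\le\exp\sqrt{\log N}$, then $G(N,t)\le C\tau(\log t)^{3/2}$.
\item If $\log N\le t\le\exp((\log\log N)^2)$, then
\[
G(N,t)\le C\tau\log(2\tau)\frac{\log t}{\log\log N}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), use Lemma \ref{lem:round} with $D=d$ and $n=2t+1$. The quantity in Lemma \ref{lem:embed} is at most
\[
C\sqrt d\,n^{1/d}(Cn^{1+1/d})^{d-1}\le(Ct)^d,
\]
which is at most $N$ if $c$ is small.

For (b), set
\[
D=\Big\lfloor\frac{\log t}2\Big\rfloor,\qquad
M=\Big\lfloor\frac{\log N}{(\log t)^2}\Big\rfloor,\qquad
n=\Big\lceil\frac{2t+1}M\Big\rceil.
\]
Then $n\ge D^2$ and $n^{1/D}\le C$. Place a copy of the set from Lemma \ref{lem:round} in each factor of $(\Z^D)^M$. The subset sums form a Cartesian product, and any progression is nonconstant in some factor. Its length is therefore at most $Cn/\sqrt D\le C\tau(\log t)^{3/2}$. Lemma \ref{lem:embed} applies with $W\le Ct$, because $(2W+1)^{MD}\le t^{2MD}\le N$.

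For (c), let $C_2$ be a large absolute constant, and set
\[
w=\Big\lceil\frac{2\log(3t)}{\log\log N}\Big\rceil,\qquad
M=\Big\lfloor\frac{\log N}{C_2w\log(2\tau)}\Big\rfloor,\qquad
W=\Big\lceil\frac{3t}M\Big\rceil.
\]
We have $M\ge\sqrt{\log N}$, so $M^w\ge3t$. Consider the $M^w$ vectors in $(\Z^M)^w$ whose components are standard basis vectors. The simultaneous cyclic shift divides them into orbits of size $M$, each summing to the all-ones vector. Let $X$ be a union of $W$ orbits. Then $H(X)\subset[0,W]^{Mw}$, so
\[
\ap(H(X))\le W+1\le CC_2w\tau\log(2\tau).
\]
Since $w\le C\log(2\tau)$, we have $\log(2W+1)\le C_2\log(2\tau)$ when $C_2$ is large enough. Thus $(2W+1)^{Mw}\le N$, and Lemma \ref{lem:embed} applies.
\end{proof}

\section{The exponential rate and the main theorem}\label{sec:rate}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
For a finite set $A$ of positive integers, put $q(A)=1+2\sum_{a\in A}a$. Let $q_n$ be the minimum of $q(A)$ over $n$-element sets with $\ap(H(A))<k$. Powers of three show that such sets exist.

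Given two such sets $A$ and $B$, form the disjoint union $A\cup q(A)B$. Its subset sums can be written uniquely as $x+q(A)y$ with $x\in H(A)$ and $y\in H(B)$. Second differences of elements of $H(A)$ have absolute value less than $q(A)$. So along any progression both $x$ and $y$ move in progression, and the union has no $k$-term progression of subset sums. Moreover $q(A\cup q(A)B)=q(A)q(B)$.

Hence $q_{n+m}\le q_nq_m$, and $q_n^{1/n}$ converges by Fekete's lemma. Since $g_k(n)\le q_n\le2ng_k(n)+1$, the limit $\lambda_k$ exists. Theorem \ref{thm:cube} gives $ng_k(n)+1\ge(k-1)^{n/(k-2)}$, which is the lower bound. The upper bound is \cite[Corollary 1.4]{Kor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $G=G(N,t)\ge2$. Theorem \ref{thm:cube} with $k=G+1$ gives $G^{t/(G-1)}\le tN+1\le N^3$. Thus $G\ge\frac13\tau\log G$. It follows that $G\ge\max(2,c\tau)$, and substituting this back proves \eqref{eq:universal}. Part (i) now follows from Proposition \ref{prop:upper}(c).

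For the other parts put $\delta=\log N/\log t$. Take $X\subset\R^r$ from Proposition \ref{prop:model}, applied to an extremal set $A$. Then $G\ge\kappa(X)$, $|X|\ge t/2$, and
\begin{equation}\label{eq:rank}
\frac1r>\frac1\delta-\frac{5\log\log N}{\log N}\ge\frac1{2\delta}.
\end{equation}
In particular $\log(2r)\le\log\log N$. So the hypothesis of \eqref{eq:chord2} holds as soon as $\log t\ge(\log\log N)^5$.

In (ii), the two lower bounds are \eqref{eq:chord2} and \eqref{eq:chord1} with $r\le2\delta$. The upper bound is Proposition \ref{prop:upper}(b).

In (iii), we have $\delta\le\log t\le\delta^2$, and the asserted order is $t^{1+1/\delta}/\sqrt\delta$. By \eqref{eq:rank}, $t^{1/r}\ge ct^{1/\delta}$ and $r\le2\delta\le4\log|X|$. So \eqref{eq:chord3} gives the lower bound. For the upper bound, take the largest integer $d$ with $t\le cN^{1/d}$ in Proposition \ref{prop:upper}(a). Then $d=\delta-O(1)$, and hence $t^{1/d}\le Ct^{1/\delta}$.

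In (iv), Proposition \ref{prop:model} gives $r\le d$. Also $\log t\ge\frac12(\log N)^{2/3}$, so \eqref{eq:chord3} applies and gives the lower bound. The upper bound is Proposition \ref{prop:upper}(a).
\end{proof}

\section{The remaining ranges and open questions}\label{sec:open}

The formula in Theorem \ref{thm:main}(ii) cannot hold all the way down to the range of (i). Indeed, Proposition \ref{prop:upper}(c) is of smaller order when $\log t=o((\log\log N)^2)$. Our bounds in the intervening range differ by a factor of at most $C\sqrt{\log\log N}$, and we have not removed this factor.

\begin{question}
For $2\log\log N\le\log t\le(\log\log N)^5$, is it true that
\[
G(N,t)\asymp\frac{t\log t}{\log N}\,
\min\Big\{\frac{\log t}{\log\log N},\ \sqrt{\log t}\Big\}\,?
\]
\end{question}

Part (iv) places the transition from dimension $d+1$ to dimension $d$ only within a power of $\log N$. For fixed $d$, the theorem of Szemer\'edi and Vu places it within a factor depending on $d$. We do not know its exact position when $d$ grows.

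Finally, Theorem \ref{thm:cube} is sharp because generators may repeat. Korsky's construction with distinct generators costs a factor $2$ in the exponent.

\begin{question}
Is $\log\lambda_k\sim2(\log k)/k$ as $k\to\infty$?
\end{question}

\end{document}
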